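\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Convex capsules and Finsler curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a question going back to Pedersen: when are the metric
neighbourhoods of geodesic segments (capsules) in a Finsler space convex?
For Berwald spaces the answer is known to be nonpositive flag curvature.
We give a necessary and sufficient condition for arbitrary Finsler
metrics, in terms of the sign of an explicit curvature function. In every
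dimension, this condition neither implies nor follows from nonpositive flag
curvature. There are even analytic reversible surfaces of positive
curvature with convex capsules. We also prove that a reversible Finsler
two-torus with convex capsules is Minkowskian.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F$ on a manifold $M$ assigns a norm, not necessarily
symmetric, to each tangent space. We assume that $F$ is smooth off the zero
section and that
\[
  g_{ij}=\tfrac12\,(F^2)_{y^iy^j}
\]
is positive definite. The metric is \emph{reversible} if
$F(x,-y)=F(x,y)$. It is \emph{geodesically reversible} if every geodesic,
traversed backwards, is a geodesic up to parametrization. It is a
\emph{Berwald metric} if its geodesics are those of an affine connection.

Two classical notions of nonpositive curvature use only the distance $d$
and are flexible enough to include normed spaces. Busemann \cite{Bu1}
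requires the distance between two geodesics to be a convex function of the
parameter. Pedersen \cite{Pe} requires only that the neighbourhoods of
segments be convex sets; see also \cite[Chapter V]{Bu2}. For Riemannian
metrics both conditions mean that the sectional curvature is nonpositive.
The problem of their meaning for Finsler metrics goes back to these
authors, and has been studied for example in \cite{AK}, \cite{IL},
\cite{KK}, \cite{KVK}; a Lorentzian version is treated in \cite{BEOR}.

Krist\'aly and Kozma \cite{KK}, continuing \cite{KVK}, proved that for
\emph{Berwald} metrics both conditions are equivalent to nonpositive flag
curvature. Ivanov and Lytchak \cite{IL} settled Busemann's problem by
showing that his condition forces the metric to be Berwald. Pedersen's
condition does not: it holds in Hilbert geometries (see \cite{Bu2},
\cite{AK}). To our knowledge, neither a characterization of it nor its
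relation to the flag curvature was known for general Finsler metrics. We
settle both questions here. Let us first state the condition precisely.

\begin{definition}
An open set $U\subset M$ is a \emph{simple domain} if the following holds.
For $p,q\in U$ there is exactly one geodesic $\gamma_{pq}:[0,1]\to U$ from
$p$ to $q$; it is the only minimizing geodesic from $p$ to $q$ in $M$; and
$\gamma_{pq}(t)$ is continuous in $(p,q,t)$ and smooth for $p\ne q$. The
image of $\gamma_{pq}$ is a \emph{segment}. A set $A\subset U$ is
\emph{convex} if it contains $\gamma_{pq}$ whenever $p,q\in A$. For compact
$A$ and $r>0$ put
\[
  A_r=\{q\in M : d(a,q)\le r \text{ for some } a\in A\}.
\]
If $\sigma$ is a segment, then $\sigma_r$ is a (forward) \emph{capsule}. We
say that $(M,F)$ \emph{has convex capsules} if every point lies in a simple
domain $U$ such that all capsules contained in $U$ are convex.
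\end{definition}

By Whitehead's theorem \cite{Wh}, every point has arbitrarily small simple
neighbourhoods. Backward capsules are the forward capsules of $F(x,-y)$, so
they need no separate treatment.

\smallskip

Section \ref{sec:criterion} contains the characterization. We introduce a
function $\PP(v,\xi)$ of a vector and a covector annihilating it, which we
call the \emph{capsule curvature}. A metric has convex capsules if and only
if it is geodesically reversible and $\PP\le0$
(Theorem \ref{thm:main}). In that case the neighbourhoods of all convex
sets are convex as well (Theorem \ref{thm:sets}).

In Section \ref{sec:flag} we compare $\PP$ with the flag curvature $K$. On
a disc the two can have opposite signs everywhere, in either order
(Theorem \ref{thm:surface}). Every negatively curved closed Riemannian
manifold carries reversible metrics showing that neither of the conditions
$K\le0$ and $\PP\le0$ implies the other (Theorem \ref{thm:closed}).

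Section \ref{sec:examples} discusses Berwald and projectively flat metrics.
In Section \ref{sec:torus} we prove a rigidity theorem for two-tori
(Theorem \ref{thm:torus}).

\section{Preliminaries}

\subsection{Notation and conventions}

The manifold $M$ is connected and has dimension $n\ge2$. Geodesics have
constant speed, subscripts $x^i,y^i,\xi_i$ denote partial derivatives, and
repeated indices are summed. The dual norm is
\[
  H(x,\xi)=\max\{\xi(y): F(x,y)=1\}.
\]
For $\xi\neq0$ the maximum is attained at a single unit vector
$\ell=\ell(\xi)$, with components $\ell^i=H_{\xi_i}$. In a chart around a
point $x$ we have
\begin{equation}\label{eq:dist}
  d(p,q)=F(x,q-p)+o(|q-p|)\qquad\text{as } p,q\to x .
\end{equation}

\subsection{The geodesic spray and Jacobi fields}

We refer to \cite{BCS} and \cite{Sh1} for the following facts. The
geodesics solve $\ddot x^i+2G^i(x,\dot x)=0$, where
\[
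  G^i=\tfrac14 g^{il}\bigl((F^2)_{x^ky^l}y^k-(F^2)_{x^l}\bigr).
\]
Put $N^i_j=G^i_{y^j}$. Along a geodesic $\gamma$, the covariant derivative
of a vector field $J$ is $J'=\dot J+NJ$. A covector field is parallel if
$\dot\xi_j=\xi_iN^i_j$. The velocity $\dot\gamma$ is parallel. The Riemann
curvature is the endomorphism $R_{\dot\gamma}$ with components
\begin{equation}\label{eq:R}
  R^i_k=2G^i_{x^k}-\dot N^i_k-N^i_jN^j_k .
\end{equation}
It annihilates $\dot\gamma$, and the Jacobi fields are the solutions of
$J''+R_{\dot\gamma}J=0$. The flag curvature is
\[
  K(y,w)=\frac{g_y(R_yw,w)}{F(y)^2g_y(w,w)-g_y(y,w)^2}.
\]
On a surface $K$ depends only on $y$, and $R_yw\equiv KF(y)^2w$ modulo $y$.

\subsection{The capsule curvature}

\begin{definition}
Let $v\in T_xM$ and $\xi\in T^*_xM$ be nonzero, with $\xi(v)=0$. Let
$\gamma$ be the geodesic with $\dot\gamma(0)=v$, and let $\xi(t)$ be the
parallel field along $\gamma$ with $\xi(0)=\xi$. The \emph{capsule
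curvature} is
\begin{equation}\label{eq:P}
  \PP(v,\xi)=\frac{d^2}{dt^2}\Big|_{t=0}H\bigl(\gamma(t),\xi(t)\bigr)
  +\xi\bigl(R_v\,\ell(\xi)\bigr).
\end{equation}
\end{definition}

The function $\PP$ is positively homogeneous of degree $2$ in $v$ and of
degree $1$ in $\xi$. For a Riemannian metric and unit $v,\xi$, it is the
sectional curvature of the plane spanned by $v$ and $\ell$. Other
non-Riemannian corrections of the flag curvature, built from Shen's
$T$-curvature, occur in comparison theorems for distance functions
\cite{Sh2}.

\begin{remark}
By \eqref{eq:R}, a parallel covector satisfies $\ddot\xi=\xi(2G_x-R)$. With
$\zeta_j=\xi_iN^i_j(x,v)$ we therefore obtain
\begin{equation}\label{eq:Ploc}
  \PP=H_{x^ix^j}v^iv^j+2H_{x^i\xi_j}v^i\zeta_j+H_{\xi_i\xi_j}\zeta_i\zeta_j
  -2H_{x^i}G^i+2\xi_iG^i_{x^k}\ell^k .
\end{equation}
Here $H$ is evaluated at $(x,\xi)$ and $G$ at $(x,v)$.
\end{remark}

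\section{Finsler metrics with convex capsules}\label{sec:criterion}

This section answers the question: \emph{which Finsler metrics have convex
capsules?}

\begin{theorem}\label{thm:main}
(Characterization.) A Finsler manifold has convex capsules if and only if
it is geodesically reversible and $\PP\le0$. In particular, a reversible
metric has convex capsules if and only if $\PP\le 0$.
\end{theorem}

\begin{theorem}\label{thm:sets}
Suppose that $\PP\le0$.
\begin{enumerate}
\item If $A$ is a compact convex subset of a simple domain $U$ and
  $A_r\subset U$, then $A_r$ is convex.
\item If $M$ is forward complete, then it has no conjugate points and its
  universal cover is a simple domain.
\end{enumerate}
\end{theorem}

As in \cite{KVK}, \cite{KK} and \cite{IL}, we pass between distances and
Jacobi fields. The quantity relevant to capsules is the \emph{width} of a
Jacobi field $J$ along $\gamma$,
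\[
  f(t)=\min_{a\in\R}F\bigl(J(t)+a\dot\gamma(t)\bigr).
\]
Parallel transport identifies all the quotients
$T_{\gamma(t)}M/\R\dot\gamma(t)$ with one vector space $V$, and the
annihilators of $\dot\gamma(t)$ with $V^*$. The Jacobi equation descends to
$V$. For $\eta\in V^*$ put $u(t,\eta)=H(\gamma(t),\eta)$. Then $u(t,\cdot)$
is a smooth strongly convex norm, dual to the quotient norm on $V$. Hence,
wherever $f>0$, there is a unique smooth $\eta(t)\in V^*$ with
\begin{equation}\label{eq:eta}
  u(t,\eta(t))=1,\qquad J(t)=f(t)\,u_\eta(t,\eta(t))\quad\text{in } V .
\end{equation}

\begin{lemma}\label{lem:width}
Wherever $f>0$ we have
\begin{equation}\label{eq:width}
  f''+2u_tf'=f\,\bigl(u_{\eta\eta}(\eta',\eta')-\PP(\dot\gamma,\eta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:eta} gives $\eta'(u_\eta)=-u_t$. Since
$f=\eta(J)$, it follows that
\begin{equation}\label{eq:first}
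  f'=\eta(J')-fu_t,\qquad
  J'=f'u_\eta+fu_{t\eta}+fu_{\eta\eta}\eta' .
\end{equation}
Differentiating once more,
\[
  f''=\eta'(J')-f\,\eta(R_{\dot\gamma}u_\eta)-f'u_t
      -f\bigl(u_{tt}+\eta'(u_{t\eta})\bigr).
\]
By \eqref{eq:first},
$\eta'(J')=-f'u_t+f\eta'(u_{t\eta})+fu_{\eta\eta}(\eta',\eta')$. Finally
$u_\eta$ is the class of $\ell(\eta)$ in $V$, so
$u_{tt}+\eta(R_{\dot\gamma}u_\eta)=\PP(\dot\gamma,\eta)$.
\end{proof}

\begin{lemma}\label{lem:max}
If $\PP\le0$, then the width of every Jacobi field satisfies
$f(t)\le\max\{f(t_1),f(t_2)\}$ for $t_1\le t\le t_2$.
\end{lemma}

\begin{proof}
Otherwise $f$ has a positive maximum on $[t_1,t_2]$ at an interior point
$t_0$, with $f(t_0)>f(t_2)$. The form $u_{\eta\eta}$ is positive
semidefinite. By \eqref{eq:width}, $f'\exp(2\int u_t\,dt)$ is nondecreasing
as long as $f>0$. It vanishes at $t_0$. So $f$ is nondecreasing on
$[t_0,t_2]$, a contradiction.
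\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
1) Let $q_0,q_1\in A_r$, and choose $a_i\in A$ with $d(a_i,q_i)\le r$. The
geodesics $c_i=\gamma_{a_iq_i}$ have speed at most $r$. Let $\gamma_s$ be
the geodesic from $c_0(s)$ to $c_1(s)$, and put
\[
  \rho(s)=\max_{0\le t\le1}d\bigl(A,\gamma_s(t)\bigr),\qquad 0\le s\le1 .
\]
This function is continuous, and $\rho(0)=0$ because $A$ is convex. We must
show that $\rho(1)\le r$, and it suffices to bound the upper right Dini
derivative of $\rho$ by $r$. By the triangle inequality and compactness,
this follows if, for fixed $s<1$ and all sequences $\eps_j\downarrow0$ and
$t_j\to t_*$,
\begin{equation}\label{eq:dini}
  d\bigl(\gamma_s([0,1]),\gamma_{s+\eps_j}(t_j)\bigr)\le r\eps_j+o(\eps_j).
\end{equation}

Suppose first that $c_0(s)\ne c_1(s)$. The Jacobi field
$J=\partial_s\gamma_s$ satisfies $F(J(0))\le r$ and $F(J(1))\le r$. By
Lemma \ref{lem:max} there is $a\in\R$ with
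$F(J(t_*)+a\dot\gamma_s(t_*))\le r$. Let $t_j'$ be the point of $[0,1]$
nearest to $t_j-\eps_ja$, and write $t_j-t_j'=\eps_jb_j$. Then $b_j$ lies
between $0$ and $a$. If $0<t_*<1$, then $b_j=a$ for large $j$. If
$t_*\in\{0,1\}$, then also $F(J(t_*))\le r$, and we can use the convexity
of $F$. In both cases $F(J(t_*)+b_j\dot\gamma_s(t_*))\le r$ for large $j$.
In a chart,
\[
  \gamma_{s+\eps_j}(t_j)-\gamma_s(t_j')
  =\eps_j\bigl(J(t_*)+b_j\dot\gamma_s(t_*)\bigr)+o(\eps_j),
\]
so \eqref{eq:dini} follows from \eqref{eq:dist}.

Suppose now that $c_0(s)=c_1(s)=p$. Then $\gamma_{s+\eps}$ has speed
$O(\eps)$, and hence coordinate acceleration $O(\eps^2)$. Thus
\[
  \gamma_{s+\eps}(t)
  =p+\eps\bigl((1-t)\dot c_0(s)+t\dot c_1(s)\bigr)+O(\eps^2),
\]
and \eqref{eq:dini} again follows from \eqref{eq:dist} and the convexity of
$F$.

2) If a Jacobi field vanishes at two points, then its width vanishes
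between them by Lemma \ref{lem:max}. So it has the form
$(a+bt)\dot\gamma$, and is zero. On a forward complete manifold without
conjugate points, every exponential map is a covering
\cite[Chapter 9]{BCS}. Hence two points of the universal cover are joined
by exactly one geodesic, which is minimizing by the Hopf--Rinow theorem. It
depends smoothly on distinct endpoints by the inverse function theorem.
Continuity on the diagonal follows because it is minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F$ is geodesically reversible, then every segment in a simple domain is
convex. If moreover $\PP\le0$, then capsules are convex by
Theorem \ref{thm:sets}.

Conversely, suppose that all capsules in a simple domain $U$ are convex. A
segment $\sigma\subset U$ is the intersection of the capsules $\sigma_r$
with small $r$, so it is convex. Therefore $\gamma_{qp}$ has the same image
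as $\gamma_{pq}$, and $F$ is geodesically reversible.

Assume that $\PP(v,\xi)>0$ at some point of $U$, where $H(\xi)=1$. Along
the geodesic $\gamma$ with $\dot\gamma(0)=v$, choose a Jacobi field with
\[
  J(0)=u_\eta(0,\xi),\qquad J'(0)=u_{t\eta}(0,\xi)\quad\text{in } V .
\]
Then $f(0)=1$ and $\eta(0)=\xi$. Euler's relation gives
$\xi(u_{t\eta})=u_t$. So \eqref{eq:first} yields $f'(0)=0$ and then
$u_{\eta\eta}\eta'(0)=0$. By \eqref{eq:width}, $f''(0)=-\PP(v,\xi)<0$.

Choose a small $\delta>0$ and a number $c$ with $f(\pm\delta)<c<1$. Put
$\sigma=\gamma([-2\delta,2\delta])$, and let $\gamma_\eps$ be a variation
through geodesics with variation field $J$. By \eqref{eq:dist},
\[
  d\bigl(\sigma,\gamma_\eps(t)\bigr)=\eps f(t)+o(\eps)
  \qquad (|t|\le\delta,\ \eps\downarrow0).
\]
For small $\eps$, the capsule $\sigma_{c\eps}$ lies in $U$ and contains
$\gamma_\eps(\pm\delta)$, but it does not contain $\gamma_\eps(0)$. This
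contradicts its convexity.
\end{proof}

\section{Flag curvature and convex capsules}\label{sec:flag}

We turn to the second question: \emph{does the sign of the flag curvature
decide whether capsules are convex?} It does not, even for reversible
metrics.

\begin{theorem}\label{thm:surface}
(Opposite signs.) There are real analytic reversible Finsler metrics $F_+$
and $F_-$ on a disc with the following properties.
\begin{enumerate}
\item $F_+$ has $K>1$ everywhere and has convex capsules.
\item $F_-$ has $K<-1$ and $\PP>0$ everywhere. So no open subset of the
  disc has convex capsules for $F_-$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:closed}
(Examples in every dimension.) Let $M$ be a Riemannian manifold with
sectional curvature at most $-1$, let $U\subset M$ be open and nonempty,
and let $\Lambda>0$. There are reversible Finsler metrics $F_1,F_2$, equal
to the Riemannian norm outside a compact subset of $U$, such that
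\begin{enumerate}
\item $F_1$ has $K\le-\frac12$ but does not have convex capsules;
\item $F_2$ has convex capsules but $K>\Lambda$ for some flag.
\end{enumerate}
\end{theorem}

Both proofs use metrics of the form
\begin{equation}\label{eq:model}
  F(x,y)=F_0(y)+\tfrac12W_{ij}(y)x^ix^j
\end{equation}
near the origin of $\R^n$. Here $F_0$ is a Minkowski norm, and the
symmetric matrix $W$ is positively homogeneous of degree one.

\begin{lemma}\label{lem:model}
For the metric \eqref{eq:model}, at $x=0$,
\begin{equation}\label{eq:origin}
  R^i_k=2G^i_{x^k}-y^jG^i_{x^jy^k},\qquad
  \PP(v,\xi)=-H(\xi)W_{ij}(\ell)v^iv^j+2\xi_iG^i_{x^k}(v)\ell^k .
\end{equation}
For fixed $F_0$, both expressions are linear in $W$.
\end{lemma}

\begin{proof}
At $x=0$ the functions $G$, $N$ and $H_x$ vanish identically, and $G_x$ is
linear in $W$. Differentiating $H(x,\xi)=\max_y\xi(y)/F(x,y)$ gives
$H_{x^ix^j}=-H\,W_{ij}(\ell)$. Now apply \eqref{eq:R} and \eqref{eq:Ploc}.
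\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
1) We first make \eqref{eq:origin} explicit for $n=2$. Put
$e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. In this
proof a prime means $d/d\theta$, while $\partial_e$ and $\partial_{e^\perp}$
are directional derivatives in $x$. Write
\[
  F(x,e)=\Phi(x,\theta)=\varphi(\theta)+\tfrac12W_\theta(x,x),
  \qquad h=\varphi+\varphi''>0,
\]
and prescribe $W$ by the three functions
\[
  a=W_\theta(e,e),\qquad b=W_\theta(e,e^\perp),\qquad
  c=W_\theta(e^\perp,e^\perp).
\]
By the Euler--Lagrange equation, the geodesic through $x$ with direction
$e$ has Euclidean curvature
$\kappa=(\partial_{e^\perp}\Phi-\partial_e\Phi')/(\Phi+\Phi'')$. Since $F$
is constant along geodesics,
\[
  G(x,e)=-\tfrac12\kappa\,e^\perp+\Pi e,\qquad
  \Pi=\frac{\partial_e\Phi+\kappa\Phi'}{2\Phi}.
\]
Let $\mu=\partial_e\kappa$ and $\nu=\partial_{e^\perp}\kappa$ at $x=0$. We
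have $W'(e,e)=a'-2b$ and $W'(e,e^\perp)=b'+a-c$, and hence
\begin{equation}\label{eq:munu}
  h\mu=3b-a',\qquad h\nu=2c-a-b' .
\end{equation}
The $e^\perp$-component of $R_ee^\perp$ at the origin is
$-\nu+\frac12\partial_e(\kappa')-\partial_e\Pi$, and
$\partial_e(\kappa')=\mu'-\nu$. Therefore
\begin{equation}\label{eq:K2}
  -2\varphi^2K=3\nu-\mu'+\frac{a+\mu\varphi'}{\varphi}.
\end{equation}

Let $\xi$ be the Euclidean scalar product with $e^\perp$. The polar angle
$\vartheta=\vartheta(\theta)$ of $\ell(\xi)$ is determined by
\begin{equation}\label{eq:angle}
  \vartheta+\arctan\frac{\varphi'(\vartheta)}{\varphi(\vartheta)}
  =\theta+\frac\pi2,
  \qquad\text{so that}\qquad
  \frac{d\theta}{d\vartheta}
  =\frac{\varphi h}{\varphi^2+\varphi'^2}(\vartheta)>0 .
\end{equation}
Since $H(\xi)=\xi(\ell)$, the second formula in \eqref{eq:origin} becomes
\begin{equation}\label{eq:P2}
  -\frac{\PP(e,\xi)}{H(\xi)}
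  =\nu+\frac{W_\vartheta(e,e)}{\varphi(\vartheta)}
   +\mu\cot(\vartheta-\theta).
\end{equation}
For a reversible metric $\PP(e,-\xi)=\PP(e,\xi)$, so this describes $\PP$
completely.

2) Let $m$ be a large even integer, and put
\[
  \varphi=1-\frac{\cos m\theta}{2(m^2-1)},\qquad c=24\cos m\theta,
  \qquad \nu_0=1-c\circ\vartheta .
\]
Then $h=1+\frac12\cos m\theta$, $\varphi=1+O(m^{-2})$,
$\varphi'=O(m^{-1})$ and $\vartheta=\theta+\frac\pi2+O(m^{-1})$. The
functions $\varphi,c,\nu_0$ are analytic, have period $2\pi/m$, and are
bounded independently of $m$.

Let $\av{\cdot}$ denote the mean value, and put $a_0=\av{2c-h\nu_0}$.
Define functions $\mu,b,a$ of period $2\pi/m$, in this order, by
\begin{align*}
  \mu'&=3(\nu_0-\av{\nu_0}), & \av\mu&=0,\\
  b'&=2c-h\nu_0-a_0, & 3\av b&=\av{h\mu},\\
  a'&=3b-h\mu, & \av a&=a_0 .
\end{align*}
Each of the three derivatives has mean zero, so this is possible.
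Integration over one period gives $\mu,b=O(m^{-1})$ and $a=a_0+O(m^{-2})$.
The function $\mu$ is indeed the one in \eqref{eq:munu}, and the second
equation there gives $\nu=\nu_0+O(m^{-2})$. The resulting metric is
analytic and strongly convex near the origin. It is reversible because $m$
is even.

The matrix $W$ is bounded independently of $m$, and
$e(\theta)=-e^\perp(\vartheta)+O(m^{-1})$. Thus
$W_\vartheta(e,e)=c(\vartheta)+O(m^{-1})$. Equations \eqref{eq:K2} and
\eqref{eq:P2} now read
\[
  -2K=3\av{\nu_0}+a_0+O(m^{-1}),\qquad -\PP/H=1+O(m^{-1}).
\]

3) It remains to estimate the constant. The change of variables
\eqref{eq:angle} gives $\av{c\circ\vartheta}=\av{ch}+O(m^{-2})$, and
$\av{ch}=6$. So $\av{\nu_0}=-5+O(m^{-2})$. Integrating by parts, and using
that $\vartheta$ is monotone, we get
\[
  |\av{\nu_0\cos m\theta}|\le\frac1m\av{|\nu_0'|}
  =\frac1m\av{|c'|}=\frac{48}{\pi}.
\]
As $\av c=0$, we have $a_0\le-\av{\nu_0}+24/\pi$. Consequently
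\[
  3\av{\nu_0}+a_0\le-10+\frac{24}{\pi}+O(m^{-2})<-2.3
\]
for large $m$. Fix such an $m$, large enough that $K>1$ and $\PP<0$ in all
directions at the origin. These inequalities persist on a small disc, where
capsules are convex by Theorem \ref{thm:main}. This is $F_+$. By
Lemma \ref{lem:model}, replacing $W$ by $-W$ reverses the signs of $K$ and
$\PP$ at the origin. This gives $F_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
1) In \eqref{eq:model} take $F_0=|y|$ and $W_{ij}=\Psi_{y^iy^j}$, where
$\Psi$ is even, positively homogeneous of degree $3$, and smooth off the
origin. Then $F_{x^ky^l}y^k=F_{x^l}$. So $G=\Pi y$, with
$\Pi=F_{x^k}y^k/(2F)=\Psi_{y^j}x^j/F$. For a unit vector $y$ and an
orthonormal pair $\ell,v$, Lemma \ref{lem:model} gives at the origin
\[
  K_\Psi(y,w)=-3\Psi(y),\qquad
  \PP_\Psi(v,\xi)=-\Psi_{y^iy^j}(\ell)v^iv^j ,
\]
where $\xi$ is the scalar product with $\ell$. We use two such functions.

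For $\Psi_1=(y^1)^4/|y|$ we have $K_{\Psi_1}\le0$. But $\PP_{\Psi_1}=1$
when $\ell$ and $v$ are the first and second coordinate vectors.

For $\Psi_2=|y|\,(2|y|^2-3(y^1)^2)$ we have
\[
  \PP_{\Psi_2}=-6+3(\ell^1)^2+6(v^1)^2\le0,
\]
since $(\ell^1)^2+(v^1)^2\le1$. But $K_{\Psi_2}=3$ when $y$ is the first
coordinate vector.

2) Let $\alpha$ be the Riemannian norm, and use normal coordinates centred
at a point of $U$. For small $\eps>0$ choose a smooth function $\chi$ with
values in $[0,1]$, equal to $1$ near $0$, supported in $|x|<\eps$, and
satisfying
\[
  |x|\,|\partial\chi|+|x|^2|\partial^2\chi|\le\eps .
\]
A sufficiently slowly varying function of $\log|x|$ will do. For a fixed
$\lambda>0$, and $\Psi=\Psi_1$ or $\Psi_2$, put
\[
  F=\alpha+\tfrac12\lambda\chi(x)\Psi_{y^iy^j}(y)x^ix^j .
\]
As $\eps\to0$ we have
\[
  F=|y|+o(1),\qquad F_x=o(1),\qquad
  F_{xx}=\alpha_{xx}(0,y)+\lambda\chi(x)\Psi_{yy}+o(1),
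\]
uniformly for $|x|\le\eps$ and $|y|=1$, together with any finite number of
$y$-derivatives. In particular, $F$ is a reversible Finsler metric for
small $\eps$.

By \eqref{eq:R} and \eqref{eq:Ploc}, $K$ and $\PP$ depend continuously on
finitely many $y$-derivatives of $F$, $F_x$ and $F_{xx}$. When $F=|y|$ and
$F_x=0$, they are linear in $F_{xx}$ by Lemma \ref{lem:model}. Hence, for
$|x|\le\eps$ and Euclidean unit arguments,
\[
  K=K_\alpha|_0+\lambda\chi K_\Psi+o(1),\qquad
  \PP=\PP_\alpha|_0+\lambda\chi\PP_\Psi+o(1).
\]
The first terms are sectional curvatures at the origin, so they are bounded
and at most $-1$. Choose $\lambda$ large, and then $\eps$ small. With
$\Psi_1$ we get $K\le-\frac12$ everywhere and $\PP>0$ for some pair. With
$\Psi_2$ we get $\PP<0$ everywhere and $K>\Lambda$ for some flag.
Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Remarks and examples}\label{sec:examples}

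\begin{remark}
For a Berwald metric, parallel transport preserves $H$, so the first term
of \eqref{eq:P} vanishes. The curvature tensor of the affine connection
satisfies $g_y(y,R(\cdot,\cdot)y)=0$. Differentiating this at $y=\ell$ in
the direction $v$ gives $g_\ell(\ell,R_v\ell)=g_\ell(R_\ell v,v)$. Thus
\[
  \PP(v,\xi)=H(\xi)\,g_\ell(v,v)\,K(\ell,v),
\]
and Theorem \ref{thm:main} contains the characterization by capsules in
\cite{KK}.
\end{remark}

\begin{remark}
On a closed manifold, $\PP<0$ is an open condition in the $C^\infty$
topology. So every reversible Finsler metric sufficiently close to a
negatively curved Riemannian metric has convex capsules. By \cite{IL}, only
the Berwald metrics among them satisfy Busemann's condition.
\end{remark}

Suppose now that $F$ is projectively flat, so that $G=\Pi y$ in suitable
coordinates. Then $K=K(x,y)$, and Berwald's identities hold
(\cite{Be}, \cite{Sh3}):
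\begin{equation}\label{eq:Berwald}
  F_{x^k}=(\Pi F)_{y^k},\qquad
  \Pi_{x^k}=\Pi\,\Pi_{y^k}-\frac{(KF^3)_{y^k}}{3F}.
\end{equation}

\begin{proposition}
A projectively flat metric has convex capsules if and only if, for every
$\xi\ne0$, the function $H(\cdot,\xi)$ is locally concave on each
hyperplane $\xi(x)=\mathrm{const}$. Moreover, if $H(\xi)=1$, then
\[
  \PP(v,\xi)=K\,g_\ell(v,v)+\tfrac13K_{y^iy^j}v^iv^j+|Ev|^2 .
\]
Here $E=(\Pi_{y^iy^j})$, all functions are evaluated at $\ell$, and the
norm of the covector $Ev$ is taken with respect to $g_\ell$.
\end{proposition}

\begin{proof}
In \eqref{eq:Ploc} we have $\zeta=\Pi\xi$. By homogeneity and $\xi(v)=0$,
the formula reduces to $\PP=H_{x^ix^j}v^iv^j$. Since $F$ is geodesically
reversible, this proves the first assertion.

For the second, put
\[
  \rho(t)=\frac1{H(x+tv,\xi)}=\min\{F(x+tv,\ell+z):\xi(z)=0\},
\]
and let $\partial=v^i\partial/\partial y^i$. At $\ell$ we have $F=1$,
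$\partial F=0$, and $F_{yy}=g_\ell$ on $\ker\xi$. From \eqref{eq:Berwald},
$(\Pi F)_{x^k}=(\Pi^2F-\frac13KF^3)_{y^k}$. Differentiating the minimum, we
obtain $\rho'(0)=\partial\Pi$ and
\begin{align*}
  \rho''(0)&=\partial^2\bigl(\Pi^2F-\tfrac13KF^3\bigr)
     -\bigl|Ev+\Pi\,g_\ell(v,\cdot)\bigr|^2\\
  &=2(\partial\Pi)^2-\tfrac13\partial^2(KF^3)-|Ev|^2 .
\end{align*}
The formula follows, because $\PP=2\rho'(0)^2-\rho''(0)$.
\end{proof}

\noindent\textsl{Example.}
For the Hilbert metric of a smooth strongly convex domain we have $K=-1$,
and $F\pm\Pi$ are the Funk metric and its reverse. Their strong convexity
means that $|Ev|^2<g_\ell(v,v)$. Hence $\PP<0$, which is a strict form of
the classical convexity of capsules in these geometries.

\section{On tori with convex capsules}\label{sec:torus}

E.~Hopf \cite{Ho} proved that a Riemannian two-torus without conjugate
points is flat. For Finsler tori this fails, as Busemann showed
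\cite{Bu2}. The rigidity returns under Pedersen's condition; we have not
found this statement in the literature.

\begin{theorem}\label{thm:torus}
A reversible Finsler two-torus with convex capsules is isometric to the
quotient of a Minkowski plane by a lattice.
\end{theorem}

The displacement argument in step 2 below is due to Busemann \cite{Bu2}.
The count of zeros in step 5 is modelled on the discrete Lyapunov functions
of delay equations \cite{MS}.

\begin{proof}
Lift $F$ to a $\Z^2$-periodic metric on $\R^2$. By Theorems \ref{thm:main}
and \ref{thm:sets}, all geodesics are minimizing and two distinct ones meet
at most once. We call complete geodesics \emph{lines}.

1) Let $\B$ be the set of $C^1$ functions $b$ on $\R^2$ such that $b(0)=0$,
$db$ is periodic, $H(db)=1$, and $b$ is constant on every line tangent to
$\ker db$. The flow of a periodic vector field transversal to $\ker db$
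shows that the level sets of $b$ are connected, so they are lines. The
integral curves of $\ell(db)$ are minimizing, so they are lines too. We
call them the \emph{gradient lines} of $b$. There is a linear form
$\xi_b\ne0$ such that $b-\xi_b$ is periodic. Note that $-b\in\B$.

The level lines of one function $b$ do not cross. On the other hand, two
geodesics through sufficiently close points do cross if their directions
differ by a fixed angle. Hence the forms $db$ are equicontinuous, and $\B$
is compact in the $C^1$ topology.

2) Let $k\in\Z^2\setminus\{0\}$. At a critical point of the periodic
function $d(x,x+k)$, the line through $x$ and $x+k$ is invariant under
translation by $k$. So every critical value equals
$\lim_j d(x,x+jk)/j$, which does not depend on $x$. The function is
therefore constant, and all points are critical.

The invariant lines are thus the orbits of a smooth periodic unit vector
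field $Z$. Its flow transports any vector to a Jacobi field $J$ of periodic
width. By Lemma \ref{lem:max} the width is constant. Let $\omega$ be a
smooth periodic $1$-form with $\omega(Z)=0$ and $H(\omega)=1$. The width of
$J$ is $|\omega(J)|$, so the flow preserves $\omega$. Thus $i_Zd\omega=0$,
and $\omega$ is closed. We have found a smooth $b\in\B$ with $\xi_b(k)=0$.

3) Suppose that $b,\tilde b\in\B$ and that $\xi_{\tilde b}$ is a positive
multiple of $\xi_b$. On a level line $L$ of $b$, the function $\tilde b$ is
bounded, and it is either constant or strictly monotone. Choose
$k_j\in\Z^2$ with $|k_j|\to\infty$ and $\xi_b(k_j)\to0$. For $p\in L$, the
gradient line of $b$ through $p+k_j$ meets $L$ at a point $p_j$, at
distance $|\xi_b(k_j)|$ from $p+k_j$. Then $p_j\to\infty$ and
$\tilde b(p_j)\to\tilde b(p)$, which excludes strict monotonicity. So $b$
and $\tilde b$ have the same level lines, and $b=\tilde b$.

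Together with steps 1 and 2, this shows that $b\mapsto\xi_b/|\xi_b|$ is a
homeomorphism of $\B$ onto a circle. If $db(x)=\pm d\tilde b(x)$ at some
point, then $b$ and $\tilde b$ share a level line, on which $\xi_b$ and
$\xi_{\tilde b}$ are both bounded. Hence $b=\pm\tilde b$. This has two
consequences:
\begin{itemize}
\item For every $x$, the map $b\mapsto db(x)$ is a homeomorphism of $\B$
  onto the unit circle $C_x$ of $H$.
\item If $b\ne\pm\tilde b$, then $(b,\tilde b)$ is a $C^1$ diffeomorphism
  of $\R^2$. Indeed, it is an injective local diffeomorphism which differs
  from a linear isomorphism by a bounded map.
\end{itemize}

By the first statement, each gradient line of $b$ is a level line of some
element of $\B$. Distinct gradient lines are disjoint, so by the second
statement this element is the same for all of them, up to sign. Denote it
by $Tb$, with the sign fixed by $db\wedge d(Tb)>0$. The covector $d(Tb)(x)$
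is the positive unit tangent of $C_x$ at $db(x)$. It follows that $T$ is a
homeomorphism of $\B$ commuting with $b\mapsto-b$.

4) Write the elements of $\B$ as $b_\theta$, with $db_\theta(x)$ turning
positively, and put $b_{T\theta}=Tb_\theta$. Let $\mu_x$ be the $H$-arc
length of $C_x$, transferred to $\B$. This measure has full support and no
atoms, it depends continuously and periodically on $x$, and
\begin{equation}\label{eq:arc}
  db_{\theta_2}(x)-db_{\theta_1}(x)
  =\int_{\theta_1}^{\theta_2}db_{T\theta}(x)\,\mu_x(d\theta).
\end{equation}
We claim that $\mu_x$ does not depend on $x$.

Let $dx$ be the Lebesgue probability measure on the torus, and disintegrate
\[
  \mu_x(d\theta)\,dx=\lambda_\theta(dx)\,\bar\mu(d\theta),
\]
where $\bar\mu=\int\mu_x\,dx$ and the $\lambda_\theta$ are probability
measures. For fixed $\theta$, use the coordinates
$(s,t)=(b_\theta,b_{T\theta})$, and write $ds\wedge dt=D\,dx$ with $D>0$.
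The left side of \eqref{eq:arc} is a closed form, so its product with
$d\psi$ has integral zero for every $C^1$ function $\psi$ on the torus.
Since $d\psi\wedge dt=\psi_sD\,dx$, and since $\theta_1,\theta_2$ are
arbitrary, we obtain for $\bar\mu$-almost every $\theta$ that
\[
  \int\psi_s\,D\,d\lambda_\theta=0\qquad\text{for all }\psi .
\]
The lift of $D\lambda_\theta$ to the plane is therefore a product
$ds\otimes\tau(dt)$.

The deck transformations are translations in the coordinates $(s,t)$. So
$\tau$ is invariant under the group $\xi_{b_{T\theta}}(\Z^2)$. This group
is dense in $\R$ except for countably many $\theta$, and these form a
$\bar\mu$-null set. Hence, for almost every $\theta$, the measure $\tau$ is
a multiple of $dt$, which means that $\lambda_\theta=dx$. Thus
$\mu_x=\bar\mu$ for almost every $x$, and by continuity for every $x$.

5) Choose the parameter $\theta$ so that $\bar\mu=d\theta$. By
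\eqref{eq:arc}, for every tangent vector $w$ at any point $x$, the function
$\delta(\theta)=db_\theta(x)(w)$ is a $C^1$ solution of
\begin{equation}\label{eq:delay}
  \delta'=\delta\circ T ,
\end{equation}
and it is odd under $b\mapsto-b$. Let $\mathcal S_0$ be the two-dimensional
space of solutions obtained at $x=0$. Let $\mathcal S\supset\mathcal S_0$
be any finite-dimensional space of odd solutions. We show that
$\mathcal S=\mathcal S_0$.

Call $\delta\in\mathcal S\setminus\{0\}$ \emph{good} if it is nonnegative
on some half-circle, that is, on an arc from some $b$ to $-b$. The good
solutions form a closed subset of $\mathcal S\setminus\{0\}$, which
contains $\mathcal S_0\setminus\{0\}$.

If $\delta$ is good, then by \eqref{eq:delay} it is monotone on each of two
complementary half-circles. So its zero set consists of two opposite arcs,
possibly reduced to points. The critical set of $\delta$ is the preimage of
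the zero set under $T$, so it also consists of two arcs. The function
$\delta$ is constant on each of them, and these constants are its maximum
and its minimum. Hence no zero is critical, and $\delta$ has exactly two
zeros, both simple.

This property is stable under small perturbations, so the good solutions
also form an open set. By connectedness all nonzero elements of
$\mathcal S$ are good. In particular, for fixed $\theta$ the map
$\delta\mapsto(\delta(\theta),\delta'(\theta))$ is injective, and
$\dim\mathcal S=2$.

6) By step 2 we can choose smooth $b_{\theta_1}\ne\pm b_{\theta_2}$ in
$\B$. Evaluation at $\theta_1,\theta_2$ is an isomorphism
$\mathcal S_0\to\R^2$. So there are numbers $p_1(\theta),p_2(\theta)$ with
$\delta(\theta)=p_1(\theta)\delta(\theta_1)+p_2(\theta)\delta(\theta_2)$
for all $\delta\in\mathcal S_0$. By step 5,
\[
  db_\theta=p_1(\theta)\,db_{\theta_1}+p_2(\theta)\,db_{\theta_2}
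\]
at every point of the plane. In the coordinates
$(b_{\theta_1},b_{\theta_2})$, the circle $C_x$ is therefore independent of
$x$, and $\Z^2$ acts by translations.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:surface} and \ref{thm:torus} are
two-dimensional. We do not decide whether Theorem \ref{thm:torus} holds for
$n\ge3$, or whether in those dimensions a metric with convex capsules can
have all its flag curvatures positive at some point.
\end{remark}

\end{document}
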